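# Convergent Coordinate Orders for Fixed-Point Problems: Characterization and Consequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coordinate-update algorithm solves $x=T(x)$ by relaxing one block of $x$ at a time. When $T$ is nonexpansive and the step size is fixed, it is known to converge if the blocks are drawn independently. Cyclic and shuffled orders are often faster in experiments.

We determine exactly which orders are safe. An order gives linear convergence for every finite-dimensional affine nonexpansive operator with a fixed point if and only if it is asymptotically exchangeable and nondegenerate. Borel normal sequences qualify, and they attain the rate guaranteed for independent sampling. Every order that is not asymptotically exchangeable blows up exponentially on some linear strict contraction. The criterion does not depend on the step size.

Consequently, among stationary ergodic rules, only independent sampling converges for all nonexpansive operators. Among periodic schedules of batches and step sizes, only the full update does. Random reshuffling can diverge almost surely, even with scalar blocks. We also disprove the fixed-step conjecture of Chow, Wu, and Yin for primal-dual coordinate updates.

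## 1. Introduction

Coordinate updates are useful when one block of an operator is much cheaper to evaluate than the whole operator [12]. Every implementation must choose the order of the blocks. For two classical families of problems, this choice affects only the speed. Relaxation methods for positive definite systems [11], and for contractions in a weighted maximum norm [2, 5], converge under any order that keeps returning to every block.

Operator splitting produces a third family: operators that are nonexpansive in a Hilbert norm. Here the fixed-step theory assumes independent sampling [9, 13]. Chow, Wu, and Yin [7] analyzed cyclic and shuffled orders. They proved convergence with steps of size $k^{-1/2}$ in sweep $k$, and with a fixed step that shrinks with a strong monotonicity constant. In their experiments the unit step always worked, and these orders were overall faster than independent sampling. They conjectured that fixed steps suffice for operators arising from the primal-dual method. Other deterministic block schemes obtain fixed steps by storing additional vectors [8, 16].

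The order is known to matter in related algorithms. Cyclic multi-block ADMM can diverge [6], while random permutations make it converge in expectation on linear systems [17]. Cyclic coordinate descent can be much slower than its randomized version [18]. These results compare particular rules. We ask for a description of *all* orders that work.

The answer resembles a theorem of Schnorr and Stimm [15]: a sequence is normal exactly when no finite automaton can profit by betting on it. In our setting, a linear contraction plays the gambler.

### 1.1. Problem formulation

Let $\mathcal H=\mathcal H_1\times\cdots\times\mathcal H_m$ be a product of real Hilbert spaces, with $m\ge2$. Given a nonexpansive $T:\mathcal H\to\mathcal H$ with a fixed point, we put $S=I-T$ and seek a zero of $S$. Nonexpansiveness is equivalent to
$$2\langle Sx-Sy,x-y\rangle\ge\|Sx-Sy\|^2. \tag{1.1}$$

### 1.2. Contributions

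1. **A characterization of convergent orders** (Theorem 3.6). Linear convergence holds for all finite-dimensional affine problems exactly when two conditions hold. Rearranging a finite pattern of indices must not change its asymptotic frequency, and the pattern $12\cdots m$ must have positive lower frequency. If the first condition fails, some linear strict contraction makes the iterates blow up.

   The sufficiency proof is a subadditivity argument. The main work is necessity. We construct operators whose growth rate measures the pattern probabilities of the order after random deletion of entries. These probabilities are holomorphic in the deletion parameter. Stability forces them to be real, hence constant.

2. **Consequences for the rules used in practice.** For general nonlinear operators, a stationary ergodic rule is safe if and only if it is i.i.d. (Corollary 3.7). No periodic schedule of batches and step sizes is safe, except for the full update (Corollary 3.9). Cyclic order and random reshuffling fail even with scalar blocks (Theorem 3.10).

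3. **A counterexample to the conjecture of [7]** (Theorem 3.11). There is one convex problem, with one starting point, on which primal-dual coordinate updates diverge for all fixed step sizes and all choices of permutations.

### 1.3. Algorithm

Let $P_i$ be the projection onto block $i$. An *order* is a sequence $i_0,i_1,\ldots$ in $[m]=\{1,\ldots,m\}$. The algorithm is
$$x^{t+1}=x^t-\alpha P_{i_t}Sx^t. \tag{1.2}$$
A *sweep order* is a concatenation of permutations of $[m]$. These are the orders studied in [7].

To allow batches and varying steps, we also consider *schedules* $d^t\in[0,1]^m$:
$$x^{t+1}=x^t-D_tSx^t,\qquad D_t=\sum_i d_i^tP_i. \tag{1.3}$$
Iteration (1.2) is the case $d^t=\alpha e_{i_t}$.

### 1.4. Organization

Section 2 collects background. Section 3 contains the results and proofs. Section 4 works out a small example, and Section 5 concludes.

## 2. Background

With $D_t=\alpha I$, iteration (1.3) is the Krasnosel'skiĭ–Mann iteration [1]. We use the following randomized version of its convergence theorem.

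**Theorem 2.1** (Combettes and Pesquet [9]). *Let $\mathcal H$ be separable and $0<\alpha<1$. If the $i_t$ are i.i.d. and every index has positive probability, then (1.2) converges weakly to a fixed point almost surely.*

### 2.1. Notation and preliminaries

For a word $W$ of length $\ell$ over $[m]$, let
$$\operatorname{fr}_N(W)=\tfrac1N\,\#\{t<N:\ i_t\cdots i_{t+\ell-1}=W\}.$$
Every infinite set of integers has an infinite subset $\mathcal N$ along which all these frequencies converge. The limits $\mu(W)$ define a stationary law on $[m]^{\mathbb Z}$, which we call a *limit law* of the order.

**Definition 2.2.** An order is

- *asymptotically exchangeable* if $\operatorname{fr}_N(W)-\operatorname{fr}_N(W')\to0$ whenever $W'$ is a rearrangement of $W$;
- *nondegenerate* if $\liminf_N\operatorname{fr}_N(12\cdots m)>0$;
- *normal* if $\operatorname{fr}_N(W)\to m^{-\ell}$ for every word $W$ of each length $\ell$.

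The first property says that all limit laws are exchangeable. By de Finetti's theorem [10], each of them is then a mixture of i.i.d. laws:
$$\mu(W)=\int\prod_jp_{w_j}\,d\nu_\mu(p), \tag{2.1}$$
where $p$ ranges over probability vectors. Normal orders have all three properties. An explicit one is obtained by concatenating the base-$m$ expansions of $1,2,3,\ldots$ [4].

A *strict contraction* is a linear map $T$ with $\|T\|<1$. For linear $S$ in finite dimension, write $\Phi_N=(I-D_{N-1}S)\cdots(I-D_0S)$. We say that the iteration *diverges exponentially along $\mathcal N$* if
$$\liminf_{N\in\mathcal N}\tfrac1N\log\|\Phi_N\|>0,$$
and we omit $\mathcal N$ when it is all of $\mathbb N$.

**Proposition 2.3.** *For Lebesgue-almost every $x^0$, we have $\|x^N\|\ge N^{-2}\|\Phi_N\|$ for all large $N$.*

*Proof.* There are unit vectors $v_N$ with $\|\Phi_Nx\|\ge\|\Phi_N\|\,|\langle v_N,x\rangle|$. The set where $|\langle v_N,x\rangle|<N^{-2}$ has standard Gaussian measure at most $N^{-2}$. Apply the Borel–Cantelli lemma. ∎

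Thus exponential divergence is seen from almost every starting point. We write $\mathrm i$ for the imaginary unit, and $^\top$ never involves conjugation.

## 3. Convergence results

All our divergent examples have a slow component and a fast, contracting component. The first lemma computes the growth of volume in the slow component. Its proof uses invariant graphs, a standard device for perturbing matrix products; compare [14].

**Lemma 3.1.** *Let $Z\ne\{0\}$ and $R$ be Euclidean spaces. Consider maps on $Z\times R$ of the form*
$$M_t=\begin{pmatrix}I+\epsilon E_t+O(\epsilon^2)&B_t+O(\epsilon)\\ \epsilon Q_t+O(\epsilon^2)&F_t+O(\epsilon)\end{pmatrix}.$$
*Suppose that $E_t,B_t,Q_t$ and the remainder constants are bounded uniformly in $t$, and that $\|F_t\|\le\rho<1$. Set $Y_0=0$ and $Y_{t+1}=F_tY_t+Q_t$. Then, for small $|\epsilon|$ and all $N$,*
$$(\dim Z)\log\|M_{N-1}\cdots M_0\|\ge\epsilon\sum_{t<N}\operatorname{tr}(E_t+B_tY_t)-O(\epsilon^2N).$$
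*The constants depend only on the dimensions and the stated bounds.*

*Proof.* The $Y_t$ are bounded, say by $y$. Starting from $\Gamma_0=0$, we construct $\Gamma_t:Z\to R$ and $H_t:Z\to Z$ with
$$M_t\binom I{\Gamma_t}=\binom I{\Gamma_{t+1}}H_t.$$
Suppose $\|\Gamma_t\|\le(y+1)|\epsilon|$. The first row gives $H_t=I+\epsilon E_t+B_t\Gamma_t+O(\epsilon^2)$, which is $I+O(\epsilon)$ and hence invertible. The second row then gives $\Gamma_{t+1}=\epsilon Q_t+F_t\Gamma_t+O(\epsilon^2)$. Therefore
$$\|\Gamma_{t+1}-\epsilon Y_{t+1}\|\le\rho\|\Gamma_t-\epsilon Y_t\|+\Lambda\epsilon^2$$
for a constant $\Lambda$. By induction, $\|\Gamma_t-\epsilon Y_t\|\le\Lambda\epsilon^2/(1-\rho)$. For small $\epsilon$ this is at most $|\epsilon|$, which maintains the assumed bound.

It follows that $\log\det H_t=\epsilon\operatorname{tr}(E_t+B_tY_t)+O(\epsilon^2)$. Finally,
$$\|M_{N-1}\cdots M_0\|\ge\|H_{N-1}\cdots H_0\|\ge\det(H_{N-1}\cdots H_0)^{1/\dim Z}.\qquad∎$$

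We now build the test operators. Choose real symmetric positive definite $k\times k$ matrices $G_1,\ldots,G_m$, vectors $c_1,\ldots,c_m\in\mathbb R^k$, and a nonreal number $\tau$. Given a schedule, put $G^t=\sum_id_i^tG_i$ and $c^t=\sum_id_i^tc_i$, and assume
$$\sup_t\|I-\tau G^t\|<1. \tag{3.1}$$
Define
$$y_0=0,\qquad y_{t+1}=(I-\tau G^t)y_t+\tau c^t,\qquad \Psi_N=\frac1N\sum_{t<N}\operatorname{Im}\big((c^t)^\top y_t\big). \tag{3.2}$$

Let $\beta=(\sum_iG_i)^{-1}\sum_ic_i$ and $\hat c_i=c_i-G_i\beta$. Stack the matrices $G_i^{1/2}$ into $U\in\mathbb R^{mk\times k}$, and stack the vectors $G_i^{-1/2}\hat c_i$ into $b\in\mathbb R^{mk}$. Then $U^\top b=\sum_i\hat c_i=0$. The blocks are $\mathcal H_i=\mathbb R^k\otimes\mathbb R^2$.

**Lemma 3.2.** *Assume (3.1).*

*(a) Let $C,K$ be real $2\times2$ matrices such that $\tau$ is an eigenvalue of $C$ and $\operatorname{tr}K=0$. If*
$$S=UU^\top\otimes C+\epsilon\,bb^\top\otimes K+O(\epsilon^2),$$
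*then for small $|\epsilon|$,*
$$\frac{2k(m-1)}N\log\|\Phi_N\|\ge\epsilon\,\frac{\operatorname{tr}(CK)}{\operatorname{Im}\tau}\,\Psi_N-O\Big(\epsilon^2+\frac1N\Big). \tag{3.3}$$
*The constants depend on the schedule only through the bound in (3.1).*

*(b) Suppose also that $\|I-\tau\sum_iG_i\|<1$, and that $\Psi_N$ has constant sign and is bounded away from zero for large $N\in\mathcal N$. Then (1.3) diverges exponentially along $\mathcal N$ for some strict contraction.*

*Proof.* (a) We first check that replacing $c_i$ by $\hat c_i$ changes $\Psi_N$ by $O(1/N)$. Let $\hat y_t$ be the corresponding solution of (3.2). The difference $\hat y_t-(y_t-\beta)$ solves the homogeneous recursion, so it decays geometrically. Up to such a term,
$$(\hat c^t)^\top\hat y_t=(c^t)^\top y_t-\beta^\top G^ty_t-(\hat c^t)^\top\beta .$$
The last term is real. In the middle term, $G^ty_t=c^t+(y_t-y_{t+1})/\tau$ is a real vector plus a telescoping difference of bounded vectors. This proves the claim.

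Let $\Pi$ be the orthogonal projection onto $\ker U^\top$. Use the coordinates $z=(\Pi\otimes I)x$ and $w=(U^\top\otimes C)x$. Then $Sx=(U\otimes I)w+\epsilon(bb^\top\otimes K)z+O(\epsilon^2)x$. Since $U^\top D_tU=G^t$ and $U^\top D_tb=\hat c^t$, one step has the form in Lemma 3.1, with
$$E_t=-\Pi D_tbb^\top\otimes K,\qquad B_t=-\Pi D_tU\otimes I,$$
$$Q_t=-\hat c^tb^\top\otimes CK,\qquad F_t=I-G^t\otimes C.$$
In a suitable basis of $\mathbb R^2$, the matrix $C$ is multiplication by $\tau$. In that basis (3.1) says $\sup_t\|F_t\|<1$.

We have $\operatorname{tr}E_t=0$. View $\hat y_t=\sum_jv_j\tau^j$ as a polynomial in $\tau$ with real vector coefficients. Comparing the recursions gives $Y_t=-\sum_jv_jb^\top\otimes C^jK$. Hence
$$\operatorname{tr}(B_tY_t)=\operatorname{tr}(\psi_t(C)K),\qquad\text{where }\psi_t(\tau)=(\hat c^t)^\top\hat y_t .$$
For any real polynomial $\psi$, the matrix $\psi(C)$ equals $\frac{\operatorname{Im}\psi(\tau)}{\operatorname{Im}\tau}C$ plus a real multiple of $I$. As $\operatorname{tr}K=0$, Lemma 3.1 yields (3.3). The change of coordinates contributes only $O(1/N)$.

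(b) Here $b\ne0$, since otherwise $\Psi_N\to0$. Identify $\mathbb R^2$ with $\mathbb C$, and take
$$S=\tau UU^\top+\mathrm i\epsilon\,bb^\top+\epsilon^2\|b\|^4I. \tag{3.4}$$
The real symmetric matrices $UU^\top$ and $bb^\top$ commute, so $S$ is normal. Put $e=\epsilon\|b\|^2$. The eigenvalues of $I-S$ are among
$$1-e^2,\qquad 1-e^2-\mathrm ie,\qquad 1-e^2-\tau\lambda,$$
where $\lambda$ is an eigenvalue of $\sum_iG_i$. All have modulus less than one for small $\epsilon\ne0$.

In this case $\operatorname{tr}(CK)=-2\operatorname{Im}\tau$. A small $\epsilon$ with sign opposite to that of $\Psi_N$ makes the right side of (3.3) exceed a positive constant for large $N\in\mathcal N$. ∎

### 3.1. Orders that converge

For an asymptotically exchangeable order, define
$$\pi_*=\inf_\mu\int\min_ip_i\,d\nu_\mu(p),$$
where the infimum is over its limit laws. Since $\min_ip_i\ge\prod_ip_i$, nondegeneracy implies $\pi_*>0$. For a normal order, $\pi_*=1/m$.

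**Theorem 3.3.** *Let the order be asymptotically exchangeable and nondegenerate. Let $0<\alpha<1$ and $n=\dim\mathcal H<\infty$.*

*(a) Suppose that $T\ne I$ is affine, and let $\sigma$ be the smallest nonzero singular value of the linear part of $S$. From every starting point, (1.2) converges to a fixed point $x^\infty$, and*
$$\limsup_t\tfrac1t\log\|x^t-x^\infty\|\le-\tfrac12\alpha(1-\alpha)\sigma^2\pi_*.$$

*(b) Suppose that $T$ is differentiable at a fixed point $x^*$ and that $I-T'(x^*)$ is invertible. Then (1.2) converges linearly to $x^*$ from all nearby starting points.*

*Proof.* (a) Translate so that $S$ is linear, and put $\kappa=\alpha(1-\alpha)\sigma^2\le1$. For a word $W$ of length $\ell\ge2$, let $\bar\Phi_W$ be the map induced on $\mathcal H/\ker S$ by the corresponding $\ell$ updates.

First draw the letters independently from a positive probability vector $p'$. Following [9], use
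$$V(x)=\min_{z\in\ker S}\sum_i\|x_i-z_i\|^2/p_i'.$$
Then $\operatorname{dist}^2(x,\ker S)\le V(x)\le\operatorname{dist}^2(x,\ker S)/p'_{\min}$. Expanding one update and using (1.1) gives
$$\mathbb EV(x^+)\le V(x)-\alpha(1-\alpha)\|Sx\|^2\le(1-\kappa p'_{\min})V(x).$$
Iterating and summing over an orthonormal basis, we get $\mathbb E_{p'}\|\bar\Phi_W\|^2\le(n/p'_{\min})e^{-\kappa\ell p'_{\min}}$.

Now let $p$ be any probability vector, and take $p_i'=(1-1/\ell)p_i+1/(m\ell)$. The probability of each word under $p$ is at most $(1-1/\ell)^{-\ell}\le4$ times its probability under $p'$. With $q_W=\|\bar\Phi_W\|+e^{-\ell}$, we obtain
$$\mathbb E_p\,q_W^2\le10nm\ell\,e^{-\kappa(\ell-1)p_{\min}}.$$
Write $W_t=i_t\cdots i_{t+\ell-1}$. Jensen's inequality and (2.1), applied to every limit law, give
$$\limsup_N\frac1N\sum_{t<N}\log q_{W_t}\le\frac12\log(10nm\ell)-\frac12\kappa(\ell-1)\pi_*. \tag{3.5}$$

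Let $e_t=\operatorname{dist}(x^t,\ker S)$. We have $e_{t+\ell}\le q_{W_t}e_t$ and $e_{t+1}\le3e_t$. Chaining the first inequality in each residue class modulo $\ell$ gives
$$\prod_{j<\ell}e_{N+j}\le\prod_{t<N}q_{W_t}\prod_{j<\ell}e_j.$$
Together with the second inequality, this yields
$$e_{N+\ell}\le9^\ell e_0\Big(\prod_{t<N}q_{W_t}\Big)^{1/\ell}. \tag{3.6}$$
Insert (3.5) and let $\ell\to\infty$ to get $\limsup_t\frac1t\log e_t\le-\kappa\pi_*/2$. Since $\|x^{t+1}-x^t\|\le2e_t$, the iterates converge at the same rate.

(b) Apply the construction to $S'(x^*)$, and fix $\ell$ so that the right side of (3.5) is negative. Put $e_t=\|x^t-x^*\|$. Since $q_W>\|\bar\Phi_W\|$, differentiability gives $e_{t+\ell}\le q_{W_t}e_t$ whenever $x^t$ lies in a certain ball around $x^*$. The products in (3.6) are bounded and decay exponentially. If $e_0$ is small, induction shows that the iterates stay in the ball and that (3.6) holds for all $N$. ∎

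For a normal order, the exponent in (a) is the first-order form of the i.i.d. guarantee, a mean-square factor of $1-\kappa/m$ per update.

### 3.2. Orders that diverge

Let $\mu$ be a stationary law of a sequence $(\omega_t)$. For $W=w_0\cdots w_j$ and $|1-\theta|<1$, define
$$\mu_\theta(W)=\theta^j\sum_{0=t_0<t_1<\cdots<t_j}(1-\theta)^{t_j-j}\,\mu(\omega_{t_0}=w_0,\ldots,\omega_{t_j}=w_j).$$
This function is holomorphic in $\theta$, and $\mu_1=\mu$. For real $\theta\in(0,1)$, it is the law obtained by keeping each entry independently with probability $\theta$.

Let $\tilde\mu$ be the average of $\mu$ and its time reversal. The next lemma is a variant of Ryll-Nardzewski's theorem that invariance under passing to subsequences implies exchangeability [10].

**Lemma 3.4.** *If $\tilde\mu_\theta(W)$ is constant in $\theta$ for every word $W$, then $\mu$ is exchangeable.*

*Proof.* Let $\mathcal S$ be the shift operator on $L^2(\tilde\mu)$. Put $f_i=\mathbf 1\{\omega_0=i\}$ and $R_\theta=\theta\sum_{g\ge0}(1-\theta)^g\mathcal S^{g+1}$. Then
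$$\tilde\mu_\theta(W)=\int f_{w_0}R_\theta\big(f_{w_1}R_\theta(\cdots R_\theta f_{w_j})\big)\,d\tilde\mu.$$
As $\theta\downarrow0$, the contractions $R_\theta$ converge strongly to conditional expectation on the invariant $\sigma$-field $\mathcal I$, by the mean ergodic theorem. Hence
$$\tilde\mu(W)=\lim_{\theta\downarrow0}\tilde\mu_\theta(W)=\int\prod_a\mathbb E[f_{w_a}\mid\mathcal I]\,d\tilde\mu ,$$
so $\tilde\mu$ is exchangeable.

By (2.1) and the law of large numbers, $\tilde\mu$-almost every sequence is asymptotically exchangeable. Since $\mu\le2\tilde\mu$, so is $\mu$-almost every sequence. Integrating $\operatorname{fr}_N(W)-\operatorname{fr}_N(W')$ against $\mu$ gives $\mu(W)=\mu(W')$. ∎

**Theorem 3.5.** *Let $0<\alpha\le1$. Suppose that the order has a non-exchangeable limit law $\mu$ along $\mathcal N$. Then (1.2) diverges exponentially along $\mathcal N$ for some finite-dimensional strict contraction, which depends only on $\mu$ and $\alpha$.*

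*Proof.* By Lemma 3.4, there is a word $V=v_0\cdots v_k$ for which $\tilde\mu_\theta(V)$ is not constant. Necessarily $k\ge1$. A nonconstant holomorphic function is not real on any open set. We can therefore choose a nonreal $\tau$ with $|1-m\tau|<1$ such that $\theta=\alpha\tau$ satisfies
$$\operatorname{Im}\tilde\mu_\theta(V)\ne0. \tag{3.7}$$
Note that $|1-\theta|<1$, because $\alpha\le m$.

Define real symmetric $k\times k$ matrices and vectors by
$$X_i=\sum_{a=1}^{k-1}\mathbf 1\{v_a=i\}\,(e_ae_{a+1}^\top+e_{a+1}e_a^\top),\qquad c_i^\pm=\mathbf 1\{v_0=i\}e_1\pm\mathbf 1\{v_k=i\}e_k.$$
Take $G_i=I-\delta X_i$, and let $c_i$ be $c_i^+$ for all $i$ or $c_i^-$ for all $i$. For small real $\delta$, the $G_i$ are positive definite, (3.1) holds, and $\|I-\tau\sum_iG_i\|<1$. Recursion (3.2) becomes
$$y_{t+1}=\big((1-\theta)I+\delta\theta X_{i_t}\big)y_t+\theta c_{i_t}.$$

Expand the products in this recursion. The expansion converges absolutely and uniformly in $t$ when $|1-\theta|+|\delta\theta|\max_i\|X_i\|<1$. We may therefore average term by term, obtaining
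$$\lim_{N\in\mathcal N}\Psi_N=\alpha\operatorname{Im}\sum_{j\ge1}\delta^{j-1}\sum_{W=w_0\cdots w_j}\mu_\theta(W)\;c_{w_j}^\top X_{w_{j-1}}\cdots X_{w_1}c_{w_0}. \tag{3.8}$$
The last factor is unchanged when $W$ is reversed, so we may replace $\mu_\theta$ by $\tilde\mu_\theta$.

Consider the coefficient of $\delta^{k-1}$ in (3.8), and subtract its value for $c^-$ from its value for $c^+$. Only the cross terms between the two parts of $c^\pm$ remain. There is exactly one walk of length $k-1$ from $1$ to $k$ on the path graph, so
$$e_k^\top X_{w_{k-1}}\cdots X_{w_1}e_1=\prod_{a=1}^{k-1}\mathbf 1\{w_a=v_a\}.$$
The opposite cross term selects the reversal of $V$ in the same way. As $\tilde\mu_\theta$ is invariant under reversal, the difference equals $4\alpha\operatorname{Im}\tilde\mu_\theta(V)$, which is nonzero by (3.7).

For one choice of sign, (3.8) is thus a nonzero power series in $\delta$. Choose a small $\delta$ at which it does not vanish, and apply Lemma 3.2(b). ∎

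We can now state the characterization.

**Theorem 3.6.** *Fix $0<\alpha<1$. For any order, the following are equivalent.*

1. *Iteration (1.2) converges linearly to a fixed point, from every starting point, for every finite-dimensional affine nonexpansive $T$ that has a fixed point.*
2. *The order is asymptotically exchangeable and nondegenerate.*

*Proof.* Theorem 3.3 shows that (2) implies (1). Theorem 3.5 and Proposition 2.3 show that (1) forces asymptotic exchangeability.

Suppose finally that an asymptotically exchangeable order is degenerate. Then a limit law, attained along some $\mathcal N$, has $\prod_ip_i=0$ almost surely in (2.1). For each $\ell$, the windows of length $\ell$ that contain every index therefore have frequency tending to zero along $\mathcal N$.

Take $T=\frac1{2m}\mathbf 1\mathbf 1^\top$ on $\mathbb R^m$, $x^0=\mathbf 1$, and $e_t=\max_ix_i^t$. By induction, $e_t$ is nonincreasing, $e_{t+1}\ge(1-\alpha)e_t$, and every coordinate of $x^t$ is at least $e_t/(2m)$. If the window starting at $t$ misses an index, it follows that $e_{t+\ell}\ge e_t/(2m)$. Summing logarithms over $t<N$ gives
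$$\ell\log e_N\ge-N\log(2m)-o(N)\qquad(N\in\mathcal N).$$
Since $\ell$ is arbitrary, $x^t$ does not converge linearly to the unique fixed point $0$. ∎

Suppose that each index $i$ has frequency $1/m$ and each repetition $ii$ has frequency $1/m^2$. Then every mixing measure in (2.1) has zero variance. For such orders, condition (2) is exactly Borel normality.

**Corollary 3.7.** *Let $(i_t)$ be stationary and ergodic, with every index having positive probability, and let $0<\alpha<1$. The following are equivalent.*

1. *The $i_t$ are i.i.d.*
2. *For every nonexpansive $T$ with a fixed point on a separable $\mathcal H$, and every starting point, (1.2) converges weakly almost surely.*
3. *For every finite-dimensional strict contraction and every starting point, the iterates are bounded with positive probability.*

*Proof.* Theorem 2.1 shows that (1) implies (2), and (2) clearly implies (3). If (1) fails, the law $\mu$ of the process is not exchangeable, since an ergodic mixture of i.i.d. laws is i.i.d. By the ergodic theorem, the word frequencies converge to $\mu$ almost surely. Theorem 3.5 gives one strict contraction that diverges exponentially almost surely. By Proposition 2.3 and Fubini's theorem, almost every starting point violates (3). ∎

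In particular, an irreducible Markov rule is safe only if all rows of its transition matrix are equal.

### 3.3. Sweeps, batches, and scalar blocks

Sweeps keep the work on different blocks closely balanced. This balance is itself enough to cause divergence, even with batches and varying steps. Write $|d|=\sum_id_i$.

**Theorem 3.8.** *Let $c\in\mathbb R^m$ and $u_t=\langle c,d^t\rangle$. Suppose that, for some $\delta,B>0$,*
$$|d^t|\ge\delta,\qquad\Big|\sum_{s<t}u_s\Big|\le B\quad\text{for all }t,\qquad\liminf_N\frac1N\sum_{t<N}u_t^2\ge\delta.$$
*Then (1.3) diverges exponentially for a strict contraction on $(\mathbb R^2)^m$ that depends only on $m,c,\delta,B$.*

*Proof.* Take $k=1$, $G_i=1$, and $\tau=re^{\mathrm i\pi/4}$ with $0<r\le2/(5m)$. Then $|1-\tau s|\le1-rs/2$ for $0\le s\le m$, so the norm conditions of Lemma 3.2 hold.

Write $y_t=\tau v_t$, so that $v_{t+1}=(1-\tau|d^t|)v_t+u_t$. Put $s_t=\sum_{l<t}u_l$. Then
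$$v_{t+1}-s_{t+1}=(1-\tau|d^t|)(v_t-s_t)-\tau|d^t|s_t.$$
Induction gives $|v_t-s_t|\le2B$, so $v_t$ is bounded independently of $r$. Consequently
$$v_{t+1}^2-v_t^2=2u_tv_t+u_t^2+O(r).$$
Summing, multiplying by $\tau$, and taking imaginary parts, we get
$$\Psi_N=-\frac{\operatorname{Im}\tau}{2N}\sum_{t<N}u_t^2+O\Big(r^2+\frac1N\Big).$$
For small $r$, this is eventually negative and bounded away from zero. Apply Lemma 3.2(b). ∎

Taking $c=e_1-e_2$, we see that for each $\alpha$, a single strict contraction defeats all sweep orders. The same holds if the step changes between sweeps but stays bounded below.

**Corollary 3.9.** *Consider a periodic schedule with $d^t\in[0,1)^m\setminus\{0\}$ that updates every block. It converges weakly for every nonexpansive $T$ with a fixed point if and only if all the vectors $d^t$ are parallel, that is, every step is a diagonally scaled full update.*

*Proof.* Let $\bar d$ be the mean over a period. If some $d^t$ is not parallel to $\bar d$, choose $c\perp\bar d$ with $\langle c,d^t\rangle\ne0$ and apply Theorem 3.8.

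If $d^t=s_t\bar d$, take any fixed point $x^*$. By (1.1), step $t$ decreases $\sum_i\|x_i-x_i^*\|^2/\bar d_i$ by at least $s_t\sum_i(1-d_i^t)\|P_iSx^t\|^2$. Hence the iterates are Fejér monotone in this equivalent Hilbert norm, and $Sx^t\to0$. Weak convergence follows from the demiclosedness principle [1]. ∎

The preceding examples have blocks of dimension at least two. For the two most common rules, scalar blocks suffice.

**Theorem 3.10.** *Let $m\ge7$, $\mathcal H_i=\mathbb R$, and $0<\alpha\le1$. For the cyclic order, and for sweeps with independent uniform permutations, there is a strict contraction on which (1.2) diverges exponentially almost surely.*

*Proof.* A sweep maps $x$ to $x-\alpha(I+\alpha L)^{-1}Sx$, where $L$ retains the entries $S_{ab}$ for which $b$ is updated before $a$.

Let $S_0=rS^\circ$, where $S^\circ$ is a singular normal matrix whose nonzero eigenvalues have positive real part, and $r>0$ is small. Let $\Pi$ project orthogonally onto $Z=\ker S_0$. Take $S=S_0+\epsilon K+\epsilon^2I$, where $K=\Pi K\Pi$ is skew-symmetric and $\|K\|\le1$. Then $\|I-S\|<1$ for small $\epsilon\ne0$.

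Let $M=(I+\alpha L)^{-1}$ be formed from $S_0$, and put $\bar M=\mathbb EM$. In the coordinates $z=\Pi x$ and $w=S_0x$, a sweep has the form in Lemma 3.1, with
$$E=-\alpha\Pi MK,\qquad B=-\alpha\Pi M,\qquad Q=-\alpha S_0MK,\qquad F=I-\alpha S_0M.$$
Since $M=I+O(r)$, the maps $F$ are uniform contractions on the range of $S_0$ when $r$ is small.

The matrix $Y_t$ is independent of sweep $t$, and it is geometrically close to a stationary function of the preceding sweeps. By the ergodic theorem, the average of $\operatorname{tr}(E_t+B_tY_t)$ converges almost surely to
$$-\alpha\operatorname{tr}\big(\Pi\bar M(K+\bar Y)\big),\qquad\text{where }S_0\bar M(K+\bar Y)=0\ \text{ and }\ \Pi\bar Y=0.$$
Thus $X=\bar M(K+\bar Y)$ maps $Z$ into $Z$ and satisfies $HX=K$, where $H=\Pi\bar M^{-1}|_Z$. The limit is $-\alpha\operatorname{tr}(H^{-1}K)$. If $H$ is not symmetric, some skew-symmetric $K$ makes this positive, and Lemma 3.1 with small $\epsilon>0$ proves divergence. It remains to choose $S^\circ$.

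*Cyclic order.* Take $S^\circ=\mathbf 1\mathbf 1^\top$. Then $H=\Pi(I+\alpha L)|_Z$ is not symmetric, because $(e_1-e_2)^\top(L-L^\top)(e_2-e_3)=-r$.

*Uniform permutations.* Put $\vartheta=2\pi/m$ and $S^\circ_{ab}=\cos(\vartheta(a-b)+\pi/4)$. This circulant has nonzero eigenvalues $\frac m2e^{\pm\mathrm i\pi/4}$, and it annihilates $v=(e^{3\mathrm i\vartheta a})_a$. The matrix $\bar M$ is also circulant. It suffices to show that its eigenvalue on $v$ is not real.

We have $\bar M=\sum_j\frac{(-\alpha)^j}{(j+1)!}N_j$, where $N_j$ sums products of entries of $S_0$ along paths through $j+1$ distinct indices. Let $\Omega$ be the off-diagonal part of $S_0$. Inclusion–exclusion gives $N_1=\Omega$, $N_2=\Omega^2-\operatorname{diag}(\Omega^2)$, and
$$N_3=\Omega^3-\operatorname{diag}(\Omega^3)-2\Omega\operatorname{diag}(\Omega^2)+\Omega\circ\Omega\circ\Omega^\top,$$
where $\circ$ is the entrywise product.

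Every displayed term acts on $v$ as a real scalar, except the last. Off the diagonal, that term has entries $r^3\cos^2(\xi+\pi/4)\cos(\xi-\pi/4)$, with $\xi=\vartheta(a-b)$. The coefficient of $e^{3\mathrm i\xi}$ is $r^3e^{\mathrm i\pi/4}/8$, and the frequencies $\pm1,\pm3$ are distinct modulo $m$. The eigenvalue of $\bar M$ on $v$ therefore has imaginary part
$$-\frac{m\alpha^3r^3}{192\sqrt2}+O(r^4),$$
which is nonzero for small $r$. ∎

### 3.4. Primal-dual coordinate update

For the problem of minimizing $f(Ax)$, the experiments in [7] apply (1.2) to the following form of the primal-dual operator of [3]:
$$T(x,s)=\Big(x-\eta A^\top s,\ \ \operatorname{prox}_{\gamma f^*}\big(s+\gamma Ax-2\gamma\eta AA^\top s\big)\Big).$$
The full update is nonexpansive in a suitable metric when $\eta\gamma\|A\|^2<1$. As in the tomography experiment of [7], we bundle $x_i$ and $s_i$ into one block.

Let $f$ be the indicator function of $\{0\}$. The proximal map is then the identity, and $(0,0)$ is a primal-dual solution.

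**Theorem 3.11.** *(a) Let $0<\alpha\le1$ and $\eta,\gamma>0$. Put $b=e_1-e_2\in\mathbb R^m$ and*
$$A=\frac am\mathbf 1\mathbf 1^\top+\epsilon\,bb^\top.$$
*For all sufficiently small $a>0$, and then all sufficiently small $\epsilon>0$, iteration (1.2) diverges exponentially under every sweep order.*

*(b) There are an operator $A$ on $(\ell_2)^m$ with $\|A\|\le1$ and a starting point such that the iterates grow exponentially for every $\alpha\in(0,1]$, all $\eta,\gamma>0$, and every sweep order.*

*Proof.* (a) Take $k=1$, $G_i=1$, and $c_i=b_i$. Then $S$ has the form in Lemma 3.2(a), with $U=\mathbf 1$ and
$$C=\frac1m\begin{pmatrix}0&\eta a\\-\gamma a&2\gamma\eta a^2\end{pmatrix},\qquad K=\begin{pmatrix}0&\eta\\-\gamma&0\end{pmatrix}.$$
In particular, $\operatorname{tr}(CK)=-2\eta\gamma a/m<0$. With $\omega=a\sqrt{\eta\gamma}<1$, an eigenvalue of $C$ is $\tau=(\omega^2+\mathrm i\omega\sqrt{1-\omega^2})/m$. The number $\lambda=1-\alpha\tau$ satisfies
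$$|1-\lambda|=\frac{\alpha\omega}m,\qquad|\lambda|^2=1-\frac{\alpha\omega^2}m\Big(2-\frac\alpha m\Big)<1,$$
so (3.1) holds.

One sweep contributes $\alpha^2\operatorname{Im}(\tau\Sigma)$ to $N\Psi_N$, where
$$\Sigma=\sum_{t\text{ in the sweep}}b_{i_t}\sum_{s<t}\lambda^{t-1-s}b_{i_s}.$$
Each sweep has exactly two nonzero values $b_{i_t}$, and they have opposite signs. The pair in the current sweep contributes $-\lambda^g$ for some $g\le m-2$. The sweep that ended $jm$ steps before the current one began contributes at most $|\lambda|^{jm}(m-1)^2|1-\lambda|^2$ in modulus. Hence, for all choices of permutations,
$$|\Sigma+1|\le(m-2)|1-\lambda|+\frac{(m-1)^2|1-\lambda|^2}{1-|\lambda|^m}.$$
As $a\downarrow0$, the right side tends to
$$\frac{\alpha(m-1)^2}{m^2-\alpha m/2}<1,$$
while $\tau/|\tau|\to\mathrm i$. For small $a$, the quantity $\operatorname{Im}(\tau\Sigma)$ is therefore bounded above by a negative constant, uniformly over all sweeps. Inequality (3.3) with small $\epsilon>0$ proves (a).

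(b) Take the direct sum of the matrices in (a) over $a=2^{-j}$ and $\epsilon=2^{-l}$, for $j,l\ge1$, with $2m$ copies of each. Start the copies of each matrix at nonzero multiples of the $2m$ basis vectors, using square-summable multipliers. For any parameters, one of the matrices satisfies (a). The norm of the iterate is at least a constant times the norm of that matrix's $\Phi_N$. ∎

Part (a) excludes a fixed step that works for all finite-dimensional problems. Part (b) excludes even a fixed step chosen for the problem, in the Hilbert space setting of [7].

Replacing $f$ by $\|\cdot\|_1$ leaves $T$ unchanged near the origin. The same matrices therefore give an unstable solution for $\ell_1$ regression.

## 4. A numerical example

The following instance can be checked in exact arithmetic. Take $m=2$, $\mathcal H_i=\mathbb C\cong\mathbb R^2$, and $\alpha=1/2$. Define $T$ by
$$T(1,1)=\frac{194+40\mathrm i}{200+5\mathrm i}\,(1,1),\qquad T(1,-1)=\mathrm i\,(1,-1).$$
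These eigenvectors are orthogonal and $194^2+40^2<200^2+5^2$. Thus $T$ is nonexpansive, and its only fixed point is $0$.

Let $\zeta=1+\mathrm i/20$ and start from $(1,\zeta)$. Updating the first block replaces $1$ by
$$\frac{394+45\mathrm i}{400}+\frac{5-5\mathrm i}{400}=\zeta^2.$$
By symmetry, updating the second block then gives $(\zeta^2,\zeta^3)$. Each cyclic sweep multiplies the norm by exactly $401/400$.

Now choose the blocks according to the concatenated binary expansions $1,10,11,100,\ldots$. With the same operator and step size, Theorem 3.3 gives convergence from every starting point. The exponent per update is at most $-\sigma^2/16$, where $\sigma^2=1261/40025$.

## 5. Conclusion

At a fixed step size, the orders that converge linearly on all finite-dimensional affine nonexpansive problems are exactly the nondegenerate, asymptotically exchangeable ones. Among stationary ergodic rules, the independence assumption in the nonlinear theory is necessary as well as sufficient.

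The divergent examples are ill-conditioned and are chosen after the step size. They are therefore consistent with the theorems and experiments of [7].

Three limitations remain. For deterministic orders, we prove global convergence only for affine operators; the nonlinear statement is local. The general necessity theorem allows the block dimension to depend on the order. Finally, the primal-dual counterexample uses bundled blocks and does not address partitions that keep primal and dual coordinates separate.
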